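\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sx}{\mathrm{x}}
\newcommand{\sy}{\mathrm{y}}
\newcommand{\LL}{\textup{LL}}
\newcommand{\CS}{\textup{CS}}
\newcommand{\Dc}{\mathscr{D}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Particle ordering and Lieb-Thirring inequalities\\
for intermediate statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	Identical particles on a line can obey statistics other than those of
	bosons and fermions, described by the Lieb-Liniger and
	Calogero-Sutherland models. We give a short, self-contained proof of the
	Lieb-Thirring inequalities of Lundholm and Solovej for these models.
	Each particle is allowed to move between its two neighbors, and the
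	resulting intervals cover the line at most twice. The inequalities then
	follow by convexity from one elementary one-particle estimate for each
	model, with no subdivision of space and no covering lemma.
	Both constants improve, and the Calogero-Sutherland constant is optimal.
\end{abstract}

\section{Introduction}

Two particles on a line cannot trade places without meeting. The statistics
of identical quantum particles in one dimension is therefore decided by what
the wave function does at collisions, and bosons and fermions are only two of
the possibilities \cite{LM,Poly}. There are two standard families of
\emph{intermediate statistics}. Both can be represented on symmetric wave
functions by a kinetic energy operator (with $\hbar=m=1$)
$$
	\hat T_{\LL/\CS} := -\frac12\sum_{j=1}^N \frac{\partial^2}{\partial x_j^2}
	+ \sum_{1\le j<k\le N} V_{\LL/\CS}(x_j-x_k),
$$
where
$$
	V_{\LL}(r) := 2\eta\,\delta(r), \qquad
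	V_{\CS}(r) := \frac{\alpha(\alpha-1)}{r^2}.
$$
The first is the Lieb-Liniger model \cite{LiebLiniger}, which passes from
bosons at $\eta=0$ to fermions at $\eta=\infty$. The second is the
Calogero-Sutherland model \cite{Calogero,Sutherland}, which describes
fermions at $\alpha=1$ and a stronger exclusion for $\alpha>1$.

For fermions, the cost of crowding particles together is measured by the
\emph{Lieb-Thirring inequality} \cite{LT}. In one dimension it reads
\begin{equation}\label{LT-fermions}
	\frac12\int_{\R^N}|\nabla\psi|^2\,d\sx \ \ge\ K\int_{\R}\rho(x)^3\,dx,
\end{equation}
where $\psi$ is antisymmetric and normalized, and
\begin{equation}\label{density}
	\rho(x) := N\int_{\R^{N-1}}|\psi(x,\sy)|^2\,d\sy
\end{equation}
is its one-particle density. Eden and Foias \cite{EF} gave a short proof, and
Read and Schulz \cite{RS} recently found the sharp constant $K=\pi^2/8$.
These arguments work with orthonormal one-particle states. They carry over to
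symmetric wave functions that vanish at collisions \cite{Girardeau}, but this
gives neither a bound for finite $\eta$ nor the growth of the energy with
$\alpha$.

Lundholm and Solovej \cite{LS} obtained such bounds by a local method, which
they had developed for anyons \cite{LS-anyons} from ideas of Dyson and Lenard
\cite{DL}. It has three parts: a many-body local exclusion principle, a local
uncertainty principle, and a subdivision of space adapted to $\rho$ on which
the two are balanced. Lundholm, Portmann and Solovej \cite{LPS} extended the
method to other interactions and removed a maximal function from the
Lieb-Liniger bound. The subdivision was simplified by the covering lemma of
Lundholm, Nam and Portmann \cite{LNP} (see also \cite{LLN}), and then by Nam
\cite{Nam}, who used the Besicovitch covering lemma instead. Nam's proof,
written for fermions, is the simplest version of the method that we know.
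It still needs all three parts.

\subsection{Main results}

We show that on the line one can do without this scheme, by using intervals
supplied by the particles themselves. As in \cite{LS}, let
$\xi_{\LL}(y)\in[0,\pi/2)$ be the solution of $\xi\tan\xi=y$ for $y\ge0$, and
let $\xi_{\CS}(\alpha)$ be the smallest positive solution of
$J(\xi)+2\xi J'(\xi)=0$, where $J=J_{\alpha-1/2}$ is the Bessel function.
The maximal function $\rho^*(x)$ is the supremum of the averages of $\rho$
over finite intervals containing $x$. The energy $T_{\LL}$, the energy
$T_{\CS}^Q$ on an interval $Q$, and their domains are recalled in
Section~\ref{sec:particles}.

\begin{thm}\label{thm:main}
	Let $\psi$ be a normalized symmetric wave function of $N\ge2$ particles
	on $\R$, with density $\rho$.

	If $\eta\ge0$ and $\psi\in\Dc_{\LL}$, then
	\begin{equation}\label{main-LL}
		T_{\LL}\ \ge\ C_{\LL}\int_{\R}
		\xi_{\LL}\big(2\eta/\rho^*(x)\big)^2\rho(x)^3\,dx.
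	\end{equation}

	If $\alpha\ge1$, $\psi\in\Dc_{\CS}$, and $Q$ is a finite interval with
	$\int_Q\rho\ge2$, then
	\begin{equation}\label{main-CS}
		T_{\CS}^Q\ \ge\ C_{\CS}\,\xi_{\CS}(\alpha)^2\,
		\frac{(\int_Q\rho)^3}{|Q|^2}.
	\end{equation}

	The best universal constants in these inequalities satisfy
	$$
		\frac1{2\pi^2}\le C_{\LL}\le\frac{56}{9\pi^2}<\frac23,
		\qquad C_{\CS}=\frac18.
	$$
\end{thm}

This contains Theorem~1 of \cite{LS}, where the ranges are
$3\cdot10^{-5}\le C_{\LL}\le2/3$ and $1/32\le C_{\CS}\le2/3$. Our proof gives
\eqref{main-LL} directly in the stronger form of \cite{LPS}, with $\rho$ in
place of $\rho^*$, and it gives \eqref{main-CS} as soon as
$\int_Q\rho\ge3/2$. It does not determine the best $C_{\LL}$, and it is
limited to one dimension.

The idea is to number the particles from left to right and freeze all but the
$j$th. What remains is a one-particle problem on the interval
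$(x_{j-1},x_{j+1})$. No point belongs to more than two of these intervals.
Hence $\rho$ is an average of sums of one-particle densities in which at most
two terms are nonzero at any point. Convexity, which for free bosons loses a
power of $N$, now loses only a power of $2$.

Several ingredients are borrowed. Freezing all particles but one goes back at
least to Dyson's bound for hard spheres \cite{Dyson}. Agerskov, Reuvers and
Solovej use one-variable estimates near frozen particles for dilute
one-dimensional gases \cite{ARS1,ARS2}, in \cite{ARS2} on intervals that
overlap at most twice. Lemma~\ref{lem:LL} is the familiar bound
$\|u\|_\infty^2\le\|u\|_2\|u'\|_2$, which also underlies \cite{EF}, with the
boundary terms kept. Lemma~\ref{lem:CS} is the Bessel eigenvalue bound of
\cite[Lemma~11]{LS}, which we reprove by the classical ground state
substitution. Our trial state is of the type used in \cite[Theorem~19]{LS}.
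What we have not found in the literature is the passage from the neighbor
intervals to a bound in terms of $\rho$ by convexity alone.

Section~\ref{sec:particles} fixes the definitions. The reduction to one
particle is made in Section~\ref{sec:exclusion}, and the one-particle
estimates are proved in Section~\ref{sec:uncertainty}.
Theorem~\ref{thm:main} follows in Section~\ref{sec:LT}, and
Section~\ref{sec:applications} records two consequences. None of the results
cited above is assumed in the proofs.

\section{Identical particles on the line}\label{sec:particles}

Write $\sx=(x_1,\dots,x_N)$, and let $\hat\sx_j$ stand for the coordinates
other than $x_j$. The domain $\Dc_{\LL}$ consists of the symmetric functions
in $H^1(\R^N)$, and
$$
	T_{\LL} := \frac12\int_{\R^N}|\nabla\psi|^2\,d\sx
	+2\eta\sum_{j<k}\int_{\R^{N-1}}|\psi|^2\big|_{x_j=x_k}\,d\hat\sx_j.
$$
The domain $\Dc_{\CS}$ consists of the symmetric functions in
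$H^1_0(\R^N\setminus\triangle)$, where $\triangle$ is the set on which two
coordinates agree, and
$$
	T_{\CS}^Q := \frac12\sum_{j=1}^N\int_{\R^N}\Big(|\partial_j\psi|^2
	+\sum_{k\ne j}V_{\CS}(x_j-x_k)|\psi|^2\Big)\chi_Q(x_j)\,d\sx.
$$
In both cases $x_j\mapsto\psi(\sx)$ belongs to $H^1(\R)$ for almost every
$\hat\sx_j$. Its values at the points $x_k$, $k\ne j$, are the traces of
$\psi$, and they vanish in the Calogero-Sutherland case.\footnote{In
\cite{LS}, $\Dc_{\CS}$ is first defined by requiring
$\partial_j\psi-\alpha\sum_{k\ne j}(x_j-x_k)^{-1}\psi\in
L^2(\R^N\setminus\triangle)$ for all $j$, and is then identified with the
space above. Our proof works with either definition. Indeed, if this
condition holds and $T_{\CS}^Q<\infty$, then almost every slice $u$ has both
$u'$ and $u/(x-x_k)$ square-integrable near each $x_k$ interior to $Q$.
So $u$ tends to zero at $x_k$, which is all that we use.}

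\section{Exclusion from ordering}\label{sec:exclusion}

On $X:=\{\sx\in\R^N: x_1<\dots<x_N\}$ the function $N!\,|\psi|^2$ is a
probability density. We denote expectations with respect to it by
$\langle\,\cdot\,\rangle$. For $\sx\in X$ let
$$
	I_j := (x_{j-1},x_{j+1}),\quad j=1,\dots,N,
	\qquad x_0:=-\infty,\quad x_{N+1}:=+\infty.
$$
Since $I_j$ and $I_k$ are disjoint when $|j-k|\ge2$, we have
\begin{equation}\label{overlap}
	\sum_{j=1}^N\chi_{I_j}\ \le\ 2.
\end{equation}
This is the only exclusion principle we shall need.

Let $u_j$ be the function $x\mapsto\psi(x,\hat\sx_j)$, restricted to $I_j$,
normalized in $L^2(I_j)$, and set equal to zero outside $I_j$. It is defined
with probability one, and like $I_j$ it depends only on $\hat\sx_j$. By the
symmetry of $\psi$, the conditional density of $x_j$ given $\hat\sx_j$ is
$|u_j|^2$. For $I=(a,b)$ and $u\in H^1(I)$, put
$$
	e_I(u) := \frac12\int_I|u'|^2+\frac\eta2\big(|u(a)|^2+|u(b)|^2\big).
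$$
The boundary values are limits from within $I$, and they vanish at an
infinite endpoint.

\begin{lem}[Reduction to one particle]\label{lem:reduction}
	For normalized $\psi$ in the respective domain,
	\begin{align}
		\rho(x) &= \sum_j\big\langle|u_j(x)|^2\big\rangle
			\quad\text{for a.e. $x$}, \label{red-rho}\\
		T_{\LL} &= \sum_j\big\langle e_{I_j}(u_j)\big\rangle, \label{red-LL}\\
		T_{\CS}^Q &= \frac12\sum_j\bigg\langle\int_{I_j\cap Q}\Big(|u_j'|^2
			+\sum_{k\ne j}V_{\CS}(x-x_k)|u_j|^2\Big)\,dx\bigg\rangle.
			\label{red-CS}
	\end{align}
\end{lem}
\begin{proof}
	In the $j$th term call the frozen coordinates $\sy=(y_1<\dots<y_{N-1})$.
	Each expression is quadratic in $u_j$, so the integration over $x_j$ in
	$\langle\,\cdot\,\rangle$ cancels the normalization of $u_j$. For fixed
	$\sy$, the intervals obtained for $j=1,\dots,N$ are the components of
	$\R\setminus\{y_1,\dots,y_{N-1}\}$, and each $y_k$ is an endpoint of two
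	of them. The right side of \eqref{red-LL} is therefore
	$$
		N!\int_{y_1<\dots<y_{N-1}}\Big(\frac12\int_{\R}
		|\partial_x\psi(x,\sy)|^2\,dx
		+\eta\sum_{k=1}^{N-1}|\psi(y_k,\sy)|^2\Big)\,d\sy.
	$$
	By symmetry we may replace $N!\int_{y_1<\dots<y_{N-1}}$ by
	$N\int_{\R^{N-1}}$, and this gives $T_{\LL}$. The same computation gives
	\eqref{red-rho} and \eqref{red-CS}, the integrands being
	$|\psi(x,\sy)|^2$ and
	$\frac12\int_Q\big(|\partial_x\psi|^2+\sum_kV_{\CS}(x-y_k)|\psi|^2\big)dx$.
\end{proof}

\section{Uncertainty between neighbors}\label{sec:uncertainty}

For the Lieb-Liniger case define, for $t\ge0$,
$$
	h(t) := \max_{0\le s\le\eta}\Big(st-\frac{s^2}2\Big),
	\qquad g(t) := t\,h(t).
$$
Both factors of $g$ are nonnegative, nondecreasing and convex. Hence $g$ is
convex, and $g(0)=0$. The choice $s=\min\{t,\eta\}$ shows that
\begin{equation}\label{g-bound}
	g(t)\ \ge\ \tfrac12\,t^2\min\{t,\eta\}.
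\end{equation}

\begin{lem}[One particle, LL]\label{lem:LL}
	Let $I=(a,b)$ be any interval, and let $u\in H^1(I)$ with $\|u\|_2=1$.
	Then $\int_I g(|u|^2)\le e_I(u)$.
\end{lem}
\begin{proof}
	Integrate $(|u|^2)'$ from each endpoint to $x\in I$ and take the mean of
	the two results. By Cauchy-Schwarz,
	$$
		|u(x)|^2\ \le\ \tfrac12\big(|u(a)|^2+|u(b)|^2\big)+\|u'\|_2.
	$$
	Multiply by $s\in[0,\eta]$ and use
	$s\|u'\|_2\le\frac12s^2+\frac12\|u'\|_2^2$. This gives
	$h(|u(x)|^2)\le e_I(u)$, which we integrate against $|u(x)|^2$.
\end{proof}

\begin{lem}[One particle, CS]\label{lem:CS}
	Let $\alpha\ge1$, $0<\ell<\infty$, and $u\in H^1(0,\ell)$ with $u(0)=0$.
	Then
	$$
		\int_0^\ell\big(|u'|^2+V_{\CS}|u|^2\big)\,dr
		\ \ge\ \frac{\xi_{\CS}(\alpha)^2}{\ell^2}\int_0^\ell|u|^2\,dr.
	$$
	Moreover, $\xi_{\CS}(\alpha)^2\ge\alpha(\alpha-1)$.
\end{lem}
\begin{proof}
	By Bessel's equation, $w(r):=\sqrt r\,J_{\alpha-1/2}(r)$ satisfies
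	$w''=(V_{\CS}-1)w$. It equals $r^\alpha$ times a power series with
	positive constant term, and by definition $\xi:=\xi_{\CS}(\alpha)$ is the
	first positive zero of $w'$. So $w'>0$ on $(0,\xi)$ and $w>0$ on
	$(0,\xi]$. In particular $w''(\xi)\le0$, which is the last claim.

	By scaling we may take $\ell=\xi$. The function $v:=w'/w$ satisfies
	$v'+v^2=V_{\CS}-1$ and $v(\xi)=0$, so an integration by parts gives
	$$
		0\le\int_\ep^\xi|u'-vu|^2\,dr
		=\int_\ep^\xi\big(|u'|^2+(V_{\CS}-1)|u|^2\big)\,dr+v(\ep)|u(\ep)|^2.
	$$
	The last term vanishes as $\ep\to0$, because $v(\ep)=O(1/\ep)$ and
	$|u(\ep)|^2\le\ep\int_0^\ep|u'|^2$.
\end{proof}

\section{Lieb-Thirring inequalities}\label{sec:LT}

The three statements of this section together prove Theorem~\ref{thm:main}.

\begin{thm}[Lieb-Liniger]\label{thm:LL}
	For $\eta\ge0$ and normalized $\psi\in\Dc_{\LL}$,
	\begin{equation}\label{LL-strong}
		T_{\LL}\ \ge\ \frac18\int_{\R}\rho^2\min\{\rho,2\eta\}
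		\ \ge\ \frac1{2\pi^2}\int_{\{\rho>0\}}\xi_{\LL}(2\eta/\rho)^2\rho^3.
	\end{equation}
	In particular, \eqref{main-LL} holds with $C_{\LL}=1/(2\pi^2)$.
\end{thm}
\begin{proof}
	By \eqref{overlap}, at most two of the numbers $|u_j(x)|^2$ are nonzero.
	Since $g$ is convex and $g(0)=0$, \eqref{red-rho} and Jensen's inequality
	give
	$$
		g\Big(\frac{\rho(x)}2\Big)
		\le\Big\langle g\Big(\frac12\sum_j|u_j(x)|^2\Big)\Big\rangle
		\le\frac12\sum_j\big\langle g\big(|u_j(x)|^2\big)\big\rangle.
	$$
	Integrating over $x$ and using Lemma~\ref{lem:LL} and \eqref{red-LL}, we
	find
	\begin{equation}\label{LL-convex}
		2\int_{\R}g(\rho/2)\ \le\ \sum_j\big\langle e_{I_j}(u_j)\big\rangle
		\ =\ T_{\LL}.
	\end{equation}
	By \eqref{g-bound} this implies the first inequality in
	\eqref{LL-strong}. For the second, note that $\xi=\xi_{\LL}(y)$ satisfies
	$\xi<\pi/2$ and $\xi^2\le\xi\tan\xi=y$, so that
	$\xi^2\le\frac{\pi^2}4\min\{1,y\}$. Finally, \eqref{main-LL} follows
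	because $\xi_{\LL}$ is increasing and $\rho\le\rho^*$ almost everywhere.
\end{proof}

\begin{thm}[Calogero-Sutherland]\label{thm:CS}
	Let $\alpha\ge1$, let $\psi\in\Dc_{\CS}$ be normalized, and let $Q$ be a
	finite interval with $M:=\int_Q\rho\ge3/2$. Then
	$$
		T_{\CS}^Q\ \ge\ \frac18\,\xi_{\CS}(\alpha)^2\frac{M^3}{|Q|^2}.
	$$
\end{thm}
\begin{proof}
	We may take $Q$ open. Let $\ell_j:=|I_j\cap Q|$. Set $F_j:=\ell_j^{-2}$
	if $0<\ell_j<|Q|$, and $F_j:=0$ otherwise. When $F_j\ne0$, one endpoint
	of $I_j\cap Q$ is a frozen particle in $Q$, and $u_j$ vanishes there.
	Keep only the potential of that particle in \eqref{red-CS} and apply
	Lemma~\ref{lem:CS}. This gives
	$$
		T_{\CS}^Q\ \ge\ \frac{\xi_{\CS}(\alpha)^2}2
		\sum_j\Big\langle F_j\int_Q|u_j|^2\Big\rangle
		\ =\ \frac{\xi_{\CS}(\alpha)^2}2
		\Big\langle\sum_{j:\,x_j\in Q}F_j\Big\rangle,
	$$
	since $F_j$ depends only on $\hat\sx_j$ and $\int_Q|u_j|^2$ is the
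	conditional probability that $x_j\in Q$.

	Let $n=n(\sx)$ be the number of particles in $Q$, so that
	$\langle n\rangle=M$. If $n\ge2$, each of these particles has a neighbor
	in $Q$, and hence has $F_j=\ell_j^{-2}$. By \eqref{overlap} we have
	$\sum_j\ell_j\le2|Q|$, so the convexity of $\ell\mapsto\ell^{-2}$ gives
	$$
		4|Q|^2\sum_{j:\,x_j\in Q}F_j\ \ge\ n^3\ \ge\ M^2(3n-2M).
	$$
	The last expression is the tangent to $n^3$ at $M$. For $n\le1$ it is
	nonpositive, as $M\ge3/2$, so it bounds the left side for every $n$.
	Its expectation is $M^3$, which proves the theorem.
\end{proof}

It remains to bound the best constants from above. One trial state serves for
both models.

\begin{prop}[Upper bounds for the constants]\label{prop:upper}
	Any universal constants in \eqref{main-LL} and \eqref{main-CS} satisfy
	$C_{\LL}\le56/(9\pi^2)$ and $C_{\CS}\le1/8$.
\end{prop}
\begin{proof}
	The function $u(x):=\sqrt{3/2}\,(1-|x|)_+$ has $\int u^2=1$,
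	$\int(u')^2=3$ and $\int u^6=27/28$. For $L>2$ let
	$$
		\psi(x_1,x_2):=\tfrac1{\sqrt2}\big(u(x_1)u(x_2-L)+u(x_2)u(x_1-L)\big).
	$$
	This state is normalized and supported where $|x_1-x_2|\ge L-2$, so it
	lies in both domains. Its density is $\rho(x)=u(x)^2+u(x-L)^2$.

	We have $T_{\LL}=3$, $\rho^*\le3/2$ and $\int\rho^3=27/14$. Letting
	$\eta\to\infty$ in \eqref{main-LL} gives
	$3\ge C_{\LL}\frac{\pi^2}4\cdot\frac{27}{14}$, which is the first bound.

	For $Q=[-1,L+1]$ we have $\int_Q\rho=2$. By \eqref{main-CS} and the last
	claim of Lemma~\ref{lem:CS},
	$$
		3+\frac{\alpha(\alpha-1)}{(L-2)^2}\ \ge\ T_{\CS}^Q
		\ \ge\ 8\,C_{\CS}\frac{\alpha(\alpha-1)}{(L+2)^2}.
	$$
	Now let $\alpha\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Some applications}\label{sec:applications}

The usual consequences (cp.\ \cite{LS,LPS}) follow with the new constants.
Suppose first that $\rho$ is supported in an interval $Q$ of length $L$, and
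let $\bar\rho:=N/L$. Jensen's inequality in \eqref{LL-convex}, respectively
Theorem~\ref{thm:CS}, gives
$$
	\frac{T_{\LL}}L\ \ge\ \frac18\,\bar\rho^2\min\{\bar\rho,2\eta\},
	\qquad
	\frac{T_{\CS}^Q}L\ \ge\ \frac18\,\xi_{\CS}(\alpha)^2\bar\rho^3.
$$
For comparison, the ground state energy per unit length of the Lieb-Liniger
gas in the thermodynamic limit behaves like $\eta\bar\rho^2$ for
$\eta\ll\bar\rho$ and like $\pi^2\bar\rho^3/6$ for $\eta\gg\bar\rho$
\cite{LiebLiniger}. That of the Calogero-Sutherland gas is
$\pi^2\alpha^2\bar\rho^3/6$ \cite{Sutherland}.

Next, place the Lieb-Liniger particles in an external potential $V$ with
negative part $V_-$, and let $\eta>0$. Using \eqref{LL-strong} and minimizing
over the value of $\rho(x)$ at each point, we obtain
$$
	T_{\LL}+\int_{\R}V\rho\ \ge\ -\int_{\R}\max\bigg\{
	\sqrt{\frac{32}{27}}\,|V_-|^{3/2},\ \frac{|V_-|^2}{\eta}\bigg\}\,dx,
$$
uniformly in the number of particles.

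\begin{thebibliography}{99}
\small

\bibitem{ARS1} J.~Agerskov, R.~Reuvers, J.~P.~Solovej,
\emph{Ground state energy of dilute Bose gases in 1D}, arXiv:2203.17183.

\bibitem{ARS2} J.~Agerskov, R.~Reuvers, J.~P.~Solovej,
\emph{Ground state energy of dilute Fermi gases in 1D}, arXiv:2509.00536.

\bibitem{Calogero} F.~Calogero,
\emph{Ground state of a one-dimensional $N$-body system},
J. Math. Phys. \textbf{10} (1969), 2197--2200.

\bibitem{Dyson} F.~J.~Dyson,
\emph{Ground-state energy of a hard-sphere gas},
Phys. Rev. \textbf{106} (1957), 20--26.

\bibitem{DL} F.~J.~Dyson, A.~Lenard,
\emph{Stability of matter. I},
J. Math. Phys. \textbf{8} (1967), 423--434.

\bibitem{EF} A.~Eden, C.~Foias,
\emph{A simple proof of the generalized Lieb-Thirring inequalities in
one-space dimension},
J. Math. Anal. Appl. \textbf{162} (1991), 250--254.

\bibitem{Girardeau} M.~Girardeau,
\emph{Relationship between systems of impenetrable bosons and fermions in one
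dimension},
J. Math. Phys. \textbf{1} (1960), 516--523.

\bibitem{LLN} S.~Larson, D.~Lundholm, P.~T.~Nam,
\emph{Lieb-Thirring inequalities for wave functions vanishing on the diagonal
set},
Ann. H. Lebesgue \textbf{4} (2021), 251--282.

\bibitem{LM} J.~M.~Leinaas, J.~Myrheim,
\emph{On the theory of identical particles},
Nuovo Cimento B \textbf{37} (1977), 1--23.

\bibitem{LiebLiniger} E.~H.~Lieb, W.~Liniger,
\emph{Exact analysis of an interacting Bose gas. I},
Phys. Rev. \textbf{130} (1963), 1605--1616.

\bibitem{LT} E.~H.~Lieb, W.~E.~Thirring,
\emph{Bound for the kinetic energy of fermions which proves the stability of
matter},
Phys. Rev. Lett. \textbf{35} (1975), 687--689.

\bibitem{LNP} D.~Lundholm, P.~T.~Nam, F.~Portmann,
\emph{Fractional Hardy-Lieb-Thirring and related inequalities for interacting
systems},
Arch. Ration. Mech. Anal. \textbf{219} (2016), 1343--1382.

\bibitem{LPS} D.~Lundholm, F.~Portmann, J.~P.~Solovej,
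\emph{Lieb-Thirring bounds for interacting Bose gases},
Commun. Math. Phys. \textbf{335} (2015), 1019--1056.

\bibitem{LS-anyons} D.~Lundholm, J.~P.~Solovej,
\emph{Hardy and Lieb-Thirring inequalities for anyons},
Commun. Math. Phys. \textbf{322} (2013), 883--908.

\bibitem{LS} D.~Lundholm, J.~P.~Solovej,
\emph{Local exclusion and Lieb-Thirring inequalities for intermediate and
fractional statistics},
Ann. Henri Poincar\'e \textbf{15} (2014), 1061--1107; arXiv:1301.3436.

\bibitem{Nam} P.~T.~Nam,
\emph{A proof of the Lieb-Thirring inequality via the Besicovitch covering
lemma}, arXiv:2206.15368.

\bibitem{Poly} A.~P.~Polychronakos,
\emph{Non-relativistic bosonization and fractional statistics},
Nucl. Phys. B \textbf{324} (1989), 597--622.

\bibitem{RS} L.~Read, M.~R.~Schulz,
\emph{The sharp one-dimensional Lieb-Thirring inequality for the sum of
eigenvalues}, arXiv:2609.10478.

\bibitem{Sutherland} B.~Sutherland,
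\emph{Quantum many-body problem in one dimension: ground state},
J. Math. Phys. \textbf{12} (1971), 246--250;
\emph{Exact results for a quantum many-body problem in one dimension},
Phys. Rev. A \textbf{4} (1971), 2019--2021.

\end{thebibliography}

\end{document}
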